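\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[equation]{Remark}
\newtheorem{oppro}[equation]{Open Problems}
\numberwithin{equation}{section}

\newcommand{\bfi}{\mathbf{k}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\copr}{\varDelta}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\YD}{Yetter--Drinfel'd }
\newcommand{\lYDcat}[1]{{}^{#1}_{#1}\mathcal{YD}}

\title[Rationality of Hilbert series of graded Hopf algebras]{On the rationality of the Hilbert series of graded braided Hopf algebras}
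\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero every Koszul braided Hopf algebra has a rational Hilbert series.
Over any field, we show that a graded braided Hopf algebra of subexponential growth either has a
rational Hilbert series or satisfies a sharp inequality between its growth and the degrees of its
syzygies. Both results hold over an arbitrary Hopf algebra with bijective antipode, and they apply
to Nichols algebras of irreducible \YD modules.
\end{abstract}
\maketitle

\section{Introduction}

Little is known about the Hilbert series $\eta(R,t)$ of a connected graded Hopf algebra $R$ in the
category of \YD modules over a Hopf algebra $H_0$. For diagonal and triangular braidings it can be
read off from the PBW bases of Kharchenko \cite{Kh} and Ufer \cite{Uf}. For $R$ generated by $V=R_1$,
Gra\~na and Heckenberger \cite{GH} wrote it as a product indexed by Lyndon words. Their factors are
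again Hilbert series of braided Hopf algebras, and their method gives no information when $V$ is
irreducible. In this paper we study $\eta(R,t)$ by a method which needs no decomposition of $V$.

There are two main results. In Theorem~\ref{th:koszul} we prove that \emph{in characteristic zero,
$\eta(R,t)$ is a rational function whenever $R$ is Koszul}. Nothing is assumed about $H_0$, about the
eigenvalues of the braiding, or about the growth of $R$. Thus the rationality conjecture of Polishchuk
and Positselski \cite[Ch.~7]{PP} holds for braided Hopf algebras in characteristic zero. It follows
that it also holds for the quadratic algebra attached to any eigenvalue of the braiding of a
finite dimensional \YD module (Corollary~\ref{co:rmatrix}).

The second result, Theorem~\ref{th:growth}, is valid over any field. Let $b_j$ be the top degree of
$\Tor^R_j(\bfi,\bfi)$. Suppose that $R$ has subexponential growth and that $b_1,\dots,b_m$ are finite.
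\emph{If
\[
 \dim R_{\le n}<\binom{n+m}{m}\Big/\binom{b_m}{m}
\]
for a single $n$, then $\eta(R,t)=p(t)/(1-t^N)^d$ with $p\in\ndZ[t]$.} In particular, $R$ cannot have
intermediate growth if it is Koszul or if its cohomology ring is finitely generated.

Rationality of $\eta(R,t)$ was proved for Hecke symmetries by Phung Ho Hai \cite{Ha} and Davydov
\cite{Da} when the Hecke algebras are semisimple, and by Skryabin \cite{Sk} at roots of unity under an
additional condition. These proofs rest on the representation theory of Hecke algebras, for which a
general braiding offers no substitute. If $R$ is a cocommutative Koszul Hopf algebra, then its dual is
graded commutative and the Hilbert--Serre theorem applies. The Koszul property cannot be dropped,
since Anick \cite{An} found quadratic Hopf algebras with irrational Hilbert series. Polynomial growth
is well understood for cocommutative graded Hopf algebras \cite{FHT}, for ordinary connected Hopf
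algebras in characteristic zero \cite{ZSL}, and for Nichols algebras of diagonal type \cite{AG}. In
all three cases one has a Lie algebra or a PBW basis to work with. For general $H_0$, Andruskiewitsch,
Heckenberger and Vendramin \cite{AHV} conjecture, among other things, that noetherian post-Nichols
algebras have finite Gelfand--Kirillov dimension. By Corollary~\ref{co:noeth} this is equivalent to
a linear bound on the numbers $b_j$, that is, to finiteness of the rate of Backelin \cite{Ba}.

Both theorems come from one observation. Let $X$ be a free module truncated above degree $0$. Each
tensor factor of $X^{\ot m}$ gives an injective connecting homomorphism on $\Tor$, and a class in
$\Tor_m(\bfi,X^{\ot m})$ can survive all $m$ of them only if it lies close to the top degree. Hence
a submodule of low degree is invisible to $\Tor_m$, and a count of dimensions produces such a
submodule. From it we obtain rationality in two ways. The first expresses a rank as the trace of an
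idempotent, in the manner of Hattori and Stallings. The second uses the tensor power trick to continue
$1/\eta(R,t)$ analytically. All our results need a homological hypothesis. We do not decide whether
every Nichols algebra of polynomial growth has a rational Hilbert series.

Throughout, $\bfi$ is a field and $\ot$ means $\ot_\bfi$. Graded vector spaces and modules are
$\ndZ$-graded, bounded below, and finite dimensional in each degree. For such a space we write
$\eta(Y,t)=\sum_n\dim Y_n\,t^n$ and $Y_{\ge p}=\oplus_{n\ge p}Y_n$, and similarly $Y_{>p}$ and
$Y_{\le p}$.

We end the introduction with two general facts which do not involve Hopf algebras. The first one is
classical.

\begin{propo}\label{pr:series}
Let $f(t)=\sum_{n\ge0}a_nt^n\in\ndZ[[t]]$.
\begin{enumerate}
\item (Kronecker, see \cite[Ch.~I]{Sa}) If the matrix $(a_{i+n})_{i\ge0,\,n\ge1}$ has finite rank, then
$f$ is rational.
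\item (P\'olya--Carlson \cite{Ca}) If $f$ converges for $|t|<1$ and has an analytic continuation across
some point of the unit circle, then $f=p(t)/(1-t^N)^d$ for some $p\in\ndZ[t]$, $N\ge1$ and $d\ge0$.
\hfill\qed
\end{enumerate}
\end{propo}

The second one is a standard use of the transpose of Auslander and Bridger \cite{AB}.

\begin{propo}\label{pr:homotopy}
Let $A$ be a connected graded algebra, and let $\iota:P\to P'$ be a map of complexes of graded free
right $A$-modules, with $P_m$ and $P_{m-1}$ finitely generated. Assume that $H_m(\iota\ot_AY)=0$ for
all graded left $A$-modules $Y$. Then there is an $A$-linear map $h:P_{m-1}\to P'_m$ of degree $0$ such
that $\partial h\partial=\iota\partial$ on $P_m$.
\end{propo}
\begin{proof}
Let $Y$ be the cokernel of $\Hom_A(P_{m-1},A)\to\Hom_A(P_m,A)$. For any right module $L$ we have
\[
 L\ot_AY=\Hom_A(P_m,L)\big/\Hom_A(P_{m-1},L)\,\partial .
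\]
The class of $\id_{P_m}$ is a cycle in $P_m\ot_AY$, so its image in $P'_m\ot_AY$ is a boundary. This
means that $\iota_m=\partial h'+h\partial$ for some $h':P_m\to P'_{m+1}$ and $h:P_{m-1}\to P'_m$.
Replace $h,h'$ by their components of degree $0$ and apply $\partial$.
\end{proof}

\section{Tensor powers of truncated modules}

Let $H_0$ be a Hopf algebra with bijective antipode, and let $R=\oplus_{n\ge0}R_n$ be a graded Hopf
algebra in $\lYDcat{H_0}$ with $R_0=\bfi$ and $\dim R_n<\infty$ for all $n$. We do not require $R$ to be
generated by $R_1$. Put $R^+=R_{\ge1}$ and $v(n)=\dim R_{\le n}$. We say that $R$ has
\emph{subexponential growth} if $\eta(R,t)$ converges for $|t|<1$, and \emph{exponential growth}
otherwise.

All $\Tor$ groups are taken over $R$, and modules are left modules unless stated otherwise. The minimal
free resolution of the right module $\bfi$ has terms $T_j\ot R$, where $T_j=\Tor_j(\bfi,\bfi)$. Hence
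$\Tor_\bullet(\bfi,Y)$ is the homology of a complex $T_\bullet\ot Y$. The space $T_j$ lives in degrees
$\ge j$. Let $b_j$ be the least integer $b\ge j$ such that $(T_j)_{>b}=0$, and put $b_j=\infty$ if
there is none. Thus $R$ is finitely generated if and only if $b_1<\infty$, and $R$ is \emph{Koszul} if
and only if $b_j=j$ for all $j$.

The smash product $H=R\#H_0$ is a graded Hopf algebra with bijective antipode $S$. If
$r\mapsto r^{(1)}\ot r^{(2)}$ is the coproduct of $R$, then the coproduct of $H$ satisfies
\[
 \copr(r)=r_{(1)}\ot r_{(2)}=r^{(1)}{r^{(2)}}_{(-1)}\ot{r^{(2)}}_{(0)}\in H\ot R,\qquad r\in R .
\]
Therefore $M\ot Y$ is a graded $R$-module whenever $M$ is a graded $H$-module and $Y$ is a graded
$R$-module. The algebra $R$ is itself a graded $H$-module, by left multiplication and the action of $H_0$.
For a graded $H$-module $M$, let $M^\circ$ be $M$ with the right $R$-action $x\cdot r=S^{-1}(r)x$.
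The next lemma collects well-known facts in the form in which we need them.

\begin{lemma}\label{lm:free}
Let $M$ be a graded $H$-module and $Y$ a graded $R$-module.
\begin{enumerate}
\item The $R$-module $R\ot Y$ is free. If $Y$ is free, then so is $M\ot Y$.
\item There is a natural isomorphism $\Tor_j(\bfi,M\ot Y)\simeq\Tor_j(M^\circ,Y)$.
\item The right $R$-module $(M\ot R)^\circ$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $r\ot y\mapsto r(1\ot y)=r^{(1)}\ot r^{(2)}y$ is the identity plus terms which lower the
degree of the first factor. So it is bijective, and $R\ot Y$ is free on $1\ot Y$. The map
$R\ot M\to M\ot R$, $r\ot x\mapsto r(x\ot1)$, has the inverse
$x\ot r\mapsto r_{(2)}\ot S^{-1}(r_{(1)})x$. So $M\ot R$ is free on $M\ot1$.

(2) In $M\ot Y$ we have $x\ot ry=r_{(2)}\big(S^{-1}(r_{(1)})x\ot y\big)$. Thus $x\ot ry$ and
$x\cdot r\ot y$ agree modulo $R^+(M\ot Y)$. Conversely, in $M^\circ\ot_RY$ we have
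$r_{(1)}x\ot r_{(2)}y=S^{-1}(r_{(2)})r_{(1)}x\ot y=\varepsilon(r)x\ot y$. Hence
$\bfi\ot_R(M\ot Y)=M^\circ\ot_RY$. By (1), the functor $M\ot-$ takes a free resolution of $Y$ to a
free resolution of $M\ot Y$, and the claim follows.

(3) By (1) and (2) we have $\Tor_1((M\ot R)^\circ,\bfi)=0$. For a graded module which is bounded below,
this implies freeness.
\end{proof}

\begin{defin}
Let $m\ge1$. Let $Z$ be a finite dimensional graded $H$-module, and let $U\subseteq Z$ be a nonzero
$H$-submodule concentrated in one degree. We call $(U,Z)$ an \emph{$m$-negligible pair} if the map
\[
 \Tor_m(\bfi,M\ot U\ot Y)\to\Tor_m(\bfi,M\ot Z\ot Y)
\]
is zero for all graded $H$-modules $M$ and all graded $R$-modules $Y$.

A \emph{truncated module} is an $H$-module $X=F/F_{>0}$, where $F$ is a finite direct sum of copies of
$R$ with shifted gradings.
\end{defin}

\begin{propo}\label{pr:corner}
Assume that $b_m<\infty$, and let $X$ be a truncated module. Let $U$ be a nonzero $H$-submodule of
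$X^{\ot m}$ concentrated in one degree $s<m-b_m$. Then $(U,X^{\ot m})$ is $m$-negligible.
\end{propo}
\begin{proof}
Write $X=F/K$ with $K=F_{>0}$. Fix $M$ and $Y$, and let
\[
 E_i=M\ot K^{\ot i}\ot X^{\ot(m-i)}\ot Y,\qquad 0\le i\le m .
\]
For $1\le i\le m$ there is an exact sequence of $R$-modules
\[
 0\to E_i\to M\ot K^{\ot(i-1)}\ot F\ot X^{\ot(m-i)}\ot Y\to E_{i-1}\to0 .
\]
Its middle term is free by Lemma~\ref{lm:free}(1). So the connecting map
\[
 \delta_i:\Tor_{m-i+1}(\bfi,E_{i-1})\to\Tor_{m-i}(\bfi,E_i)
\]
is injective. On a cycle in $T_{m-i+1}\ot E_{i-1}$ it is computed by identifying the first factor $X$
with $F_{\le0}\subseteq F$ and applying the differential.

By the \emph{inner degree} of a homogeneous tensor we mean the sum of the degrees of its $m$ factors
between $M$ and $Y$. The differential of $T_\bullet\ot E$ sends $\tau\ot e$ to a sum of terms
$\tau'\ot re$ with $\deg r=\deg\tau-\deg\tau'$. Since $H$ is non-negatively graded, the action of $r$
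raises the inner degree by at most $\deg r$. The degree of the first tensor factor starts at most at
$b_m$ and ends at $0$. Hence the $m$ steps together raise the inner degree by at most $b_m$.

A cycle in $T_m\ot M\ot U\ot Y$ has inner degree $s$. Its image under $\delta_m\cdots\delta_1$ is
therefore represented by a sum of tensors in $T_0\ot E_m$ of inner degree at most $s+b_m<m$. But
$K^{\ot m}$ lives in degrees $\ge m$, so this image is zero. As $\delta_m\cdots\delta_1$ is injective,
the class of the cycle in $\Tor_m(\bfi,E_0)$ vanishes.
\end{proof}

\begin{lemma}\label{lm:count}
Assume that $b_m<\infty$ and that there is no $m$-negligible pair. Then for every truncated module $X$
and every $n\ge0$,
\[
 \dim(X^{\ot m})_{\ge-n}\le v(n)\,\dim(X^{\ot m})_{\ge m-b_m}.
\]
\end{lemma}
\begin{proof}
Let $Z=X^{\ot m}$ and $Z'=Z_{\ge m-b_m}$, and let $\pi:Z\to Z'$ be the graded linear projection. Since
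$R^+H_0=H_0R^+$, the space $\{z\in Z_s\mid R^+z=0\}$ is an $H$-submodule for each $s$. By
Proposition~\ref{pr:corner} it is zero for $s<m-b_m$.

Let $z\in Z_{\ge-n}$ be nonzero and homogeneous. Choose a homogeneous $r\in R$ of maximal degree with
$rz\ne0$. Then $\deg r\le n$, because $Z_{>0}=0$. Moreover $R^+rz=0$, and so $rz\in Z'$. Hence the
graded linear map
\[
 Z_{\ge-n}\to\Hom_\bfi(R_{\le n},Z'),\qquad z\mapsto(r\mapsto\pi(rz)),
\]
is injective.
\end{proof}

We apply the lemma to two choices of $X$. The second one is an averaging argument of F{\o}lner type.

\begin{corol}\label{co:kos}
If $b_m=m$ for some $m>(\dim R_1)^2>0$, then there is an $m$-negligible pair.
\end{corol}
\begin{proof}
Let $\theta=\dim R_1$, and let $F$ be one copy of $R$ generated in degree $-1$. Then $\dim X_{-1}=1$ and
$\dim X_0=\theta$. If there were no $m$-negligible pair, Lemma~\ref{lm:count} with $n=1$ would give
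$\theta^m+m\theta^{m-1}\le(1+\theta)\theta^m$, that is, $m\le\theta^2$.
\end{proof}

\begin{corol}\label{co:sub}
Assume that $R$ has subexponential growth, that $b_m<\infty$, and that there is no $m$-negligible pair.
Then
\begin{equation}\label{eq:ineq}
 v(n)\ge\binom{n+m}{m}\Big/\binom{b_m}{m}\qquad\text{for all }n\ge0 .
\end{equation}
\end{corol}
\begin{proof}
Fix $n\ge1$ and let $L\ge n$. Let $F$ have one generator in each of the degrees $0,-1,\dots,-L$. Then
$\dim X_{-e}=v(L-e)$ for $0\le e\le L$, and $X$ vanishes in all other degrees. There are
$\binom{D+m}{m}$ tuples of $m$ non-negative integers with sum at most $D$. Thus Lemma~\ref{lm:count}
gives
\[
 \binom{n+m}{m}v(L-n)^m\le v(n)\binom{b_m}{m}v(L)^m .
\]
Subexponential growth implies that $\liminf_{L\to\infty}v(L)/v(L-n)=1$. This proves \eqref{eq:ineq} for
$n\ge1$, and the case $n=0$ is trivial.
\end{proof}

A negligible pair has the following consequence, in which only the algebra structure of $R$ appears.

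\begin{propo}\label{pr:tails}
Assume that there is an $m$-negligible pair. Then there is $a\ge1$ such that the inclusion of right
modules $R_{\ge p}\subseteq R_{\ge p-a}$ induces the zero map
\[
 \Tor_j(R_{\ge p},Y)\to\Tor_j(R_{\ge p-a},Y)
\]
for all $p\in\ndZ$, all $j\ge m$, and all graded $R$-modules $Y$.
\end{propo}
\begin{proof}
Replacing $Y$ by one of its syzygies, we may assume that $j=m$. Let $(U,Z)$ be $m$-negligible. Shift the
grading so that $U$ has degree $0$, and choose $a\ge1$ with $Z=Z_{\ge-a}$.

By Lemma~\ref{lm:free}(3), the modules $(U\ot R)^\circ$ and $((Z/U)\ot R)^\circ$ are free. So
$(U\ot R)^\circ$ is a direct summand of $(Z\ot R)^\circ$, and it has a basis element of degree $0$.
Hence there are right module maps of degree $0$
\[
 R\xrightarrow{\ \alpha\ }(U\ot R)^\circ\subseteq(Z\ot R)^\circ\xrightarrow{\ \beta\ }R
\]
whose composition is the identity. For reasons of degree they restrict to
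\[
 R_{\ge p}\to(U\ot R_{\ge p})^\circ\subseteq(Z\ot R_{\ge p})^\circ\to R_{\ge p-a}.
\]
The middle inclusion induces zero on $\Tor_m(-,Y)$, by Lemma~\ref{lm:free}(2) and the definition of a
negligible pair.
\end{proof}

\begin{corol}\label{co:rate}
In the situation of Proposition~\ref{pr:tails}, $b_{j+1}\le b_j+a$ for all $j\ge m$.
\end{corol}
\begin{proof}
Take $p=a+1$ and $Y=\bfi$. Then $T_{j+1}\simeq\Tor_j(R^+,\bfi)$ embeds into
$\Tor_j(R^+/R_{>a},\bfi)$, which lives in degrees $\le a+b_j$.
\end{proof}

\section{Hopf algebras with rational Hilbert series}

We now pass from negligible pairs to Hilbert series. We begin with characteristic zero, where no
assumption on the growth is needed.

\begin{propo}\label{pr:trace}
Assume that $\operatorname{char}\bfi=0$, that there is an $m$-negligible pair, and that
$b_1,\dots,b_m$ are finite. Then $\eta(R,t)$ is rational.
\end{propo}
\begin{proof}
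Call a $\bfi$-valued function of $i\ge0$ and $n\ge1$ \emph{separated} if it is a finite sum of products
of a function of $i$ and a function of $n$. The rank of an integer matrix is the same over $\bfi$ as
over $\mathbb{Q}$. So by Proposition~\ref{pr:series}(1) it suffices to show that $\dim R_{n+i}$ is
separated.

Let $a$ be as in Proposition~\ref{pr:tails}. By Corollary~\ref{co:rate} the number
$c=\max\{b_1,\dots,b_{m+1}\}$ is finite. For $n\ge1$, let $Q^n$ be the minimal free resolution of the left
module $R_{\ge n}$. Its terms are $Q^n_j=R\ot W^n_j$, where
\[
 W^n_j=\Tor_j(\bfi,R_{\ge n})\simeq\Tor_{j+1}(\bfi,R/R_{\ge n}).
\]
For $j\le m$, the space $W^n_j$ lives in degrees between $n$ and $n+c$. Thus
\begin{equation}\label{eq:Q}
 (Q^n_j)_{n+i}=\bigoplus_{l=0}^cR_{i-l}\ot(W^n_j)_{n+l}\qquad(j\le m),
\end{equation}
and the dimension of this space is separated. By exactness,
\[
 \dim R_{n+i}=\sum_{j=0}^{m-1}(-1)^j\dim(Q^n_j)_{n+i}+(-1)^m\dim\partial(Q^n_m)_{n+i}.
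\]
It remains to show that the last term is separated. We shall write it as the trace of a projection.

Let $B_j=(R^+)^{\ot j}$. For a right module $L$ and a left module $Y$, the bar complex
$L\ot B_\bullet\ot Y$ computes $\Tor_\bullet(L,Y)$. The minimal resolution $Q^n$ is a direct summand of
the free resolution $R\ot B_\bullet\ot R_{\ge n}$. So there are left $R$-linear chain maps of degree $0$
\[
 Q^n\xrightarrow{\ f_n\ }R\ot B_\bullet\ot R_{\ge n}\xrightarrow{\ g_n\ }Q^n,\qquad g_nf_n=\id .
\]
For $i\ge0$, consider the subcomplexes of $R\ot B_\bullet\ot R$ given by
\[
 P^i=(R_{\ge i-c}\ot B_\bullet)_{\le i}\ot R\ \subseteq\ R_{\ge i-c}\ot B_\bullet\ot R
 \ \subseteq\ R_{\ge i-c-a}\ot B_\bullet\ot R .
\]
They consist of free right modules, and the terms of $P^i$ are finitely generated. By
Proposition~\ref{pr:tails}, the second inclusion induces zero on $H_m(-\ot_RY)$ for all $Y$. So
Proposition~\ref{pr:homotopy} gives a right $R$-linear map of degree $0$
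\[
 h_i:P^i_{m-1}\to R_{\ge i-c-a}\ot B_m\ot R,\qquad\partial h_i\partial=\partial\ \text{ on }P^i_m .
\]
Note that $h_i$ does not depend on $n$, and that $f_n$ and $g_n$ do not depend on $i$. We also write
$h_i$ for $h_i\ot_RR_{\ge n}$.

Let $j\le m$. By \eqref{eq:Q} and left linearity, every tensor occurring in $f_n((Q^n_j)_{n+i})$ has
first factor of degree $\ge i-c$. Its last factor has degree $\ge n$. Hence $f_n$ maps $(Q^n_j)_{n+i}$
into $P^i_j\ot_RR_{\ge n}$, and we can define
\[
 e_{i,n}=g_n\,\partial h_i\,f_n\in\End_\bfi\big((Q^n_{m-1})_{n+i}\big).
\]
Its image lies in $\partial(Q^n_m)_{n+i}$, since $g_n$ is a chain map. For $q\in(Q^n_m)_{n+i}$ we have
\[
 e_{i,n}(\partial q)=g_n\partial h_i\partial f_n(q)=g_n\partial f_n(q)=\partial q .
\]
So $e_{i,n}$ is a projection onto $\partial(Q^n_m)_{n+i}$, and the dimension of this space is
$\tr e_{i,n}$.

To compute the trace, fix bases $(u_\beta)$ and $(\vartheta_\alpha)$ of the finite dimensional spaces
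\[
 R_{\le a+c}\qquad\text{and}\qquad\Hom_\bfi\big((B_{m-1})_{\le c},\,(B_{m-1}\ot R)_{\le a+c}\big).
\]
They are independent of $i$ and $n$. Extend $\vartheta_\alpha$ by zero to $B_{m-1}$, and let
$\vartheta_{\alpha,n}$ be the endomorphism $\tau\ot y\mapsto\vartheta_\alpha(\tau)y$ of
$B_{m-1}\ot R_{\ge n}$. Write $W=W^n_{m-1}$. We describe the three factors of $e_{i,n}$ in turn.

First, $f_n(1\ot W)\subseteq R_{\le c}\ot B_{m-1}\ot R_{\ge n}$. So there are linear maps
$f_{\beta,n}:W\to B_{m-1}\ot R_{\ge n}$ with
\[
 f_n(x\ot w)=\sum_\beta xu_\beta\ot f_{\beta,n}(w).
\]
Second, a homogeneous generator $x\ot\tau\ot1$ of $P^i_{m-1}$ has $\deg\tau\le c$. Its image under
$\partial h_i$ has degree $\le i$ and first factor of degree $\ge i-c-a$, so it lies in
$R\ot(B_{m-1}\ot R)_{\le a+c}$. Hence there are $\varphi_{\alpha,i}\in\End_\bfi(R)$ such that, on
$P^i_{m-1}\ot_RR_{\ge n}$,
\[
 \partial h_i=\sum_\alpha\varphi_{\alpha,i}\ot\vartheta_{\alpha,n}.
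\]
Third, $g_n$ is applied only to sums of homogeneous tensors $x\ot z$ of degree $n+i$, where
$z\in B_{m-1}\ot R_{\ge n}$ and $\deg x\ge i-c-a$. Then $\deg z\le n+a+c$, and so
$g_n(1\ot z)\in R_{\le a+c}\ot W$. On such tensors we have
\[
 g_n(x\ot z)=\sum_\gamma xu_\gamma\ot g_{\gamma,n}(z)
\]
for suitable linear maps $g_{\gamma,n}:B_{m-1}\ot R_{\ge n}\to W$.

For $\kappa=(\alpha,\beta,\gamma)$, define $\Phi_{\kappa,i}\in\End_\bfi(R)$ and
$\Psi_{\kappa,n}\in\End_\bfi(W)$ by
\[
 \Phi_{\kappa,i}(x)=\varphi_{\alpha,i}(xu_\beta)u_\gamma,\qquad
 \Psi_{\kappa,n}=g_{\gamma,n}\vartheta_{\alpha,n}f_{\beta,n}.
\]
Then $e_{i,n}$ is the restriction of $\sum_\kappa\Phi_{\kappa,i}\ot\Psi_{\kappa,n}$ to
$(Q^n_{m-1})_{n+i}$. Let $\tr_s$ denote the trace of the diagonal block in degree $s$ of an endomorphism
of a graded space. By \eqref{eq:Q},
\[
 \tr e_{i,n}=\sum_\kappa\sum_{l=0}^c\tr_{i-l}(\Phi_{\kappa,i})\,\tr_{n+l}(\Psi_{\kappa,n}).
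\]
Here $\kappa$ runs over a finite set independent of $i$ and $n$. So $\tr e_{i,n}$ is separated.
\end{proof}

\begin{theor}\label{th:koszul}
Let $\operatorname{char}\bfi=0$, let $H_0$ be a Hopf algebra with bijective antipode, and let $R$ be a
connected graded Hopf algebra in $\lYDcat{H_0}$ with finite dimensional components. If the algebra $R$ is
Koszul, then $\eta(R,t)$ is a rational function.
\end{theor}
\begin{proof}
If $R_1=0$, then $R=\bfi$. Otherwise Corollary~\ref{co:kos} gives an $m$-negligible pair for
$m=(\dim R_1)^2+1$, and Proposition~\ref{pr:trace} applies.
\end{proof}

For Hecke symmetries, the algebras in the next corollary are the quantum symmetric and exterior algebras
studied in \cite{Ha,Da,Sk}.

\begin{corol}\label{co:rmatrix}
Let $\operatorname{char}\bfi=0$, let $V\in\lYDcat{H_0}$ be finite dimensional with braiding $c_V$, and
let $q\in\bfi^\times$. If the quadratic algebra
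\[
 A=TV\big/\big((c_V-q\id)(V\ot V)\big)
\]
is Koszul, then $\eta(A,t)$ is rational.
\end{corol}
\begin{proof}
Identify $(V\ot V)^*$ with $V^*\ot V^*$ by reversing the factors. Then the braiding $c_{V^*}$ is the
transpose of $c_V$, and $R=TV^*/(\ker(c_{V^*}-q\id))$ is the opposite of the quadratic dual of $A$. So
$R$ is Koszul and $\eta(A,t)\eta(R,-t)=1$, see \cite[Ch.~2]{PP}.

Make $V^*$ a \YD module over $H_0\ot\bfi\ndZ$ by giving it $\ndZ$-degree $1$ and letting the generator
of $\ndZ$ act by $-q^{-1}$. The new braiding is $c'=-q^{-1}c_{V^*}$. The space of relations of $R$ is
$\ker(\id+c')$, a \YD submodule consisting of primitive elements of $TV^*$. Hence $R$ is a graded
braided Hopf algebra, and Theorem~\ref{th:koszul} applies.
\end{proof}

In characteristic $p$ a trace determines a dimension only modulo $p$. The following analytic argument
works over every field.

\begin{propo}\label{pr:analytic}
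Assume that there is an $m$-negligible pair and that $b_1,\dots,b_m$ are finite. Then there is a
holomorphic function $G$ on a complex neighbourhood of $(0,\infty)$ such that $G(t)\eta(R,t)=1$ for all
real $t>0$ at which $\eta(R,t)$ converges.
\end{propo}
\begin{proof}
Let $(U,Z)$ be $m$-negligible. Put $\bar Z=Z/U$, $z(t)=\eta(Z,t)$ and $\bar z(t)=\eta(\bar Z,t)$. Since
$U\ne0$, the open set
\[
 D=\{t\in\mathbb{C}^\times\mid\bar z(|t|)<|z(t)|\}
\]
contains $(0,\infty)$. For $N\ge1$ define the Laurent polynomials
\[
 w_N=\sum_{j=0}^{m-1}(-1)^j\eta\big(\Tor_j(\bfi,Z^{\ot N}),t\big),\qquad
 y_N=\eta\big(\Tor_m(\bfi,Z^{\ot N}),t\big).
\]
We write $\preceq$ for inequality of all coefficients.

Since the pair is negligible, each of the projections
\[
 \bar Z^{\ot l}\ot Z^{\ot(N-l)}\to\bar Z^{\ot(l+1)}\ot Z^{\ot(N-l-1)},\qquad0\le l<N,
\]
is injective on $\Tor_m(\bfi,-)$. Thus $\Tor_m(\bfi,Z^{\ot N})$ is a subquotient of
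$T_m\ot\bar Z^{\ot N}$, and
\begin{equation}\label{eq:small}
 0\preceq y_N\preceq\eta(T_m,t)\,\bar z^N .
\end{equation}

Next we filter $Z^{\ot(N+1)}$ by the submodules $Z_{\ge l}\ot Z^{\ot N}$. The ideal $R^+$ acts by zero on
$(Z_{\ge l}/Z_{>l})^\circ$. So by Lemma~\ref{lm:free}(2),
\[
 \Tor_j\big(\bfi,(Z_{\ge l}/Z_{>l})\ot Z^{\ot N}\big)\simeq Z_l\ot\Tor_j(\bfi,Z^{\ot N}).
\]
In a long exact sequence of $\Tor$ groups, the alternating sum over $j<m$ fails to be additive only by
the image of the connecting map which starts in $\Tor_m$ of the quotient. Summing over $l$ we get
\[
 0\preceq(-1)^m(w_{N+1}-zw_N)\preceq zy_N .
\]
Together with \eqref{eq:small}, this gives for $t\in D$
\[
 \left|\frac{w_{N+1}(t)}{z(t)^{N+1}}-\frac{w_N(t)}{z(t)^N}\right|
 \le\frac{z(|t|)\,\eta(T_m,|t|)}{|z(t)|}\left(\frac{\bar z(|t|)}{|z(t)|}\right)^N .
\]
Hence $w_N/z^N$ converges locally uniformly on $D$ to a holomorphic function $G$.

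Finally, let $\Omega_N$ be the $m$-th syzygy in the minimal resolution of $Z^{\ot N}$. Then
\[
 z^N=\eta(R,t)\,w_N+(-1)^m\eta(\Omega_N,t),\qquad0\preceq\eta(\Omega_N,t)\preceq\eta(R,t)\,y_N .
\]
Let $t>0$ be such that $\eta(R,t)<\infty$. Divide by $z(t)^N$ and let $N\to\infty$. By \eqref{eq:small}
we obtain $1=\eta(R,t)G(t)$.
\end{proof}

\begin{theor}\label{th:growth}
Let $\bfi$ be any field, let $H_0$ be a Hopf algebra with bijective antipode, and let $R$ be a connected
graded Hopf algebra in $\lYDcat{H_0}$ of subexponential growth. Assume that $b_1,\dots,b_m$ are finite
for some $m\ge1$, and that
\[
 \dim R_{\le n}<\binom{n+m}{m}\Big/\binom{b_m}{m}
\]
for some $n$. Then $d=\GK R$ is an integer, and
\[
 \eta(R,t)=\frac{p(t)}{(1-t^N)^d}
\]
for some $N\ge1$ and $p\in\ndZ[t]$ with $p(1)>0$. Moreover, all $b_j$ are finite and $b_j=O(j)$.
\end{theor}
\begin{proof}
By Corollary~\ref{co:sub} there is an $m$-negligible pair. The last assertion follows from
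Corollary~\ref{co:rate}. The function $G$ of Proposition~\ref{pr:analytic} is holomorphic and not
identically zero on a small disc around $1$. By the identity theorem, $\eta(R,t)=1/G(t)$ on the
intersection of this disc with the open unit disc. So $\eta(R,t)$ continues analytically across some
point of the unit circle. By Proposition~\ref{pr:series}(2) it is rational, with poles only at $N$-th
roots of unity for some $N$.

Let $d$ be the order of the pole at $1$. The coefficients of $\eta(R,t)$ are non-negative, so no other
pole has larger order. This gives the stated form, and $v(n)\sim Cn^d$ for some $C>0$. Since $R$ is
finitely generated, $\GK R=d$.
\end{proof}

The inequality in the theorem holds for large $n$ whenever $\GK R<m$. The next corollary needs no
polynomial bound in advance.

\begin{corol}\label{co:gap}
Let $\bfi$ be any field, and assume that all $b_j$ are finite.
\begin{enumerate}
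\item If $R$ has subexponential growth and $\GK R=\infty$, then $\dim R_{\le2b_m}\ge2^m$ for all $m$.
In particular, if $b_m=O(m^\gamma)$, then $\dim R_{\le n}\ge\exp(\epsilon n^{1/\gamma})$ for some
$\epsilon>0$ and all large $n$.
\item If $\liminf b_m/m<\infty$, then either $R$ has exponential growth, or the conclusions of
Theorem~\ref{th:growth} hold. This applies if $R$ is Koszul, and more generally if the bigraded algebra
$\Ext_R(\bfi,\bfi)$ is finitely generated.
\end{enumerate}
\end{corol}
\begin{proof}
Suppose that $R$ has subexponential growth and that the conclusions of Theorem~\ref{th:growth} fail. Then
\eqref{eq:ineq} holds for all $m$ and $n$. With $n=2b_m-m$ we obtain
\[
 v(2b_m)\ge\binom{2b_m}{m}\Big/\binom{b_m}{m}\ge2^m .
\]
This proves (1). If $b_m\le Cm$ for infinitely many $m$, the same inequality contradicts subexponential
growth. Finally, if $\Ext_R(\bfi,\bfi)$ is generated by bihomogeneous elements of internal degree at most
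$C$, then $b_m\le Cm$ for all $m$.
\end{proof}

\begin{corol}\label{co:noeth}
Let $\bfi$ be any field, and assume that $R$ is left or right noetherian. The following are equivalent.
\begin{enumerate}
\item $\GK R<\infty$.
\item $\eta(R,t)$ is rational.
\item $b_j=O(j)$.
\end{enumerate}
They hold if $\Ext_R(\bfi,\bfi)$ is finitely generated.
\end{corol}
\begin{proof}
All $b_j$ are finite. Noetherian connected graded algebras have subexponential growth by a theorem of
Stephenson and Zhang \cite{SZ}. If (1) holds, then Theorem~\ref{th:growth} with $m>\GK R$ gives (2) and
(3). A rational series without poles in the open unit disc has polynomially bounded coefficients, so (2)
implies (1). The remaining claims follow from Corollary~\ref{co:gap}(2).
\end{proof}

\begin{remar}
The bounds are sharp. For the polynomial ring in $m$ variables, $\Tor_m(\bfi,-)$ is left exact, so there
is no $m$-negligible pair. In this case \eqref{eq:ineq} is an equality for all $n$.

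Let $R$ be the enveloping algebra of the positive part of the Witt algebra in characteristic zero. Then
$\dim R_n$ is the number of partitions of $n$, and $b_m=(3m^2+m)/2$ by Goncharova's theorem \cite{Go}.
So the exponent $1/\gamma$ in Corollary~\ref{co:gap}(1) cannot be improved for $\gamma=2$. The example
also shows that finiteness of all $b_j$ does not by itself imply rationality.
\end{remar}

\begin{oppro}\
\begin{enumerate}
\item Let $R$ be finitely generated with $\GK R<\infty$. Are the numbers $b_j$ finite? By
Theorem~\ref{th:growth}, a positive answer for $j\le\GK R+1$ would show that $\eta(R,t)$ is rational and
that $\GK R$ is an integer.
\item Does Theorem~\ref{th:koszul} hold in positive characteristic? By Corollary~\ref{co:gap}(2), only
the case of exponential growth is left.
\item Does Corollary~\ref{co:rmatrix} hold without the assumption that $A$ is Koszul?
\end{enumerate}
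\end{oppro}

\end{document}
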